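\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{question}[theorem]{Question}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{secondtheorem}{Second Main Theorem}
\newtheorem*{definitionno}{Definition}

\renewcommand{\rho}{\varrho}
\newcommand{\R}{\mathbb R}
\newcommand{\bp}{\bar p}
\newcommand{\bq}{\bar q}
\newcommand{\bz}{\bar z}
\newcommand{\ii}{\underline 1}
\newcommand{\BR}{\mathcal{BR}}

\begin{document}
\title{Hamiltonian flows from zero-sum games:\\
a short proof of uniqueness and continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Van Strien associated a piecewise affine Hamiltonian to a zero-sum game and
showed that, for generic data, its set-valued Hamiltonian vector field
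generates a unique continuous flow. We give a short proof of this theorem.
Because energy is conserved, the mean velocity of a solution over a short
initial time interval comes from an equilibrium of a finite zero-sum game,
played with the strategies that are tied at the initial point. Generically
this game has only one equilibrium, so the solution starts out along a
prescribed straight line. Existence, uniqueness and the local finiteness of
corners all follow from this observation. The corresponding theorem on best
response dynamics is then obtained by a change of variables.
\end{abstract}

\section{Introduction}
The purpose of this paper is to give a simpler proof of the Main Theorem of
van Strien's paper \cite{vS}. Let $n\ge2$, let $\Sigma$ be the simplex of
probability vectors in $\R^n$, and let $M$ and $A=(a_{ij})$ be real
$n\times n$ matrices. The theorem concerns the following Hamiltonian and
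two-form on $\Sigma\times\Sigma$:
\begin{equation}\label{eq:H}
H(p,q)=\max_i\,(Mq)_i-\min_j\,(p'M)_j,\qquad
\omega=\sum_{ij}a_{ij}\,dp_i\wedge dq_j .
\end{equation}
Here a prime denotes the transpose. We write $\ii=(1,\dots,1)'$.

\begin{definitionno}[Completely mixed Nash equilibrium]
The matrix $M$ has a completely mixed Nash equilibrium if exactly one pair
$\bz=(\bp,\bq)\in\Sigma\times\Sigma$ has only positive components and
satisfies $\bp'M=\lambda\ii'$ and $M\bq=\mu\ii$ for some $\lambda,\mu\in\R$.
\end{definitionno}

As in \cite{vS}, $L^n$ is the space of all $n\times n$ matrices and $LI^n$ is
the subset of those with such an equilibrium.

\begin{maintheorem}[van Strien]
There is an open and dense set $V\subset LI^n\times L^n$ of full Lebesgue
measure such that, for $(M,A)\in V$, the form $\omega$ is symplectic and the
following statements hold for all small $\rho>0$.
\begin{enumerate}
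\item $H^{-1}(\rho)$ is the boundary of a convex polytope of dimension $2n-2$.
In particular it is a $(2n-3)$-sphere composed of pieces of hyperplanes.
\item The Hamiltonian vector field $X_H$ is constant on each cell of a finite
partition into polyhedra. It is single-valued on the cells of full dimension,
and set-valued on the others, whose union has codimension one.
\item Hamilton's equations for $z=(p,q)$ are therefore a differential
inclusion with piecewise constant right hand side,
\begin{equation}\label{eq:incl}
\frac{dz}{dt}\in X_H(z).
\end{equation}
\item Exactly one solution passes through each point of $H^{-1}(\rho)$. The
solutions form a continuous flow $\phi_t$, $t\in\R$, on $H^{-1}(\rho)$ without
stationary points. It is piecewise a translation flow: the forward velocity is
constant on each cell, and an orbit has finitely many corners in each bounded
time interval.
\item First return maps between hyperplanes are piecewise affine (see
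Proposition~\ref{prop:return} for the precise statement).
\end{enumerate}
\end{maintheorem}

\subsection{The idea of the proof}
The difficulty is uniqueness at a point $z$ where several indices attain the
maximum or the minimum in (\ref{eq:H}). Many velocities are allowed at $z$, and
a solution could conceivably switch between them infinitely often as it leaves.

We do not follow these switches. We look only at the \emph{mean} velocity over
a short interval $[0,t]$. By convexity it lies in $X_H(z)$, so it is given by a
pair of mixed strategies supported on the tied indices. The increase of $H$
over the interval turns out to be $t$ times the duality gap of this pair in a
certain matrix game. But $H$ is conserved, so the pair is an equilibrium of
that game. If there is only one equilibrium, the mean velocity is the same
known vector for every small $t$, and this determines the solution.

\subsection{Consequences for game theory}
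Let $\BR(p,q)$ be the set of $(x,y)\in\Sigma\times\Sigma$ for which $x$
maximizes $x'Mq$ and $y$ minimizes $p'My$. A Nash equilibrium is a point with
$z\in\BR(z)$, and the best response dynamics is
\begin{equation}\label{eq:br}
\frac{dz}{dt}\in\BR(z)-z .
\end{equation}
The second theorem of \cite{vS} will follow from the first in a few lines.

\begin{secondtheorem}[van Strien]
There is an open and dense set $W\subset LI^n$ of full Lebesgue measure such
that the following holds for $M\in W$.
\begin{enumerate}
\item $\bz$ is the only Nash equilibrium.
\item From each point of $\Sigma\times\Sigma$ there is exactly one forward
solution of (\ref{eq:br}), and it depends continuously on that point.
\item For small $\rho>0$, each half-line from $\bz$ meets $H^{-1}(\rho)$ once.
The resulting projection $\pi$ maps the solutions of (\ref{eq:br}) that start
away from $\bz$ to those of (\ref{eq:incl}) with $A=M$, up to a change of time.
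\end{enumerate}
\end{secondtheorem}

\subsection{Relationship with earlier work}
The only earlier proof we know is that of \cite{vS}; we refer throughout to
its arXiv version. The theorem is quoted from there in \cite{OvS}, and
uniqueness questions for $3\times3$ games were studied before in \cite{SSH}.

The proof in \cite{vS} works with an auxiliary family of dissipative
inclusions, under three transversality assumptions. It treats the sets of ties
case by case with a dimension count. Near a set of ties along which orbits can
slide, it splits the coordinates and applies a Lyapunov function to the
dynamics of a subgame. Finally it projects the result onto a level set of $H$.
We work with (\ref{eq:incl}) directly, and Proposition~\ref{prop:line} replaces
all of these steps. It treats every point in the same way, whatever the numbers
of ties.

Several ingredients are borrowed. The use of subgames and the formula for $X_H$
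come from \cite{vS}, and our Assumption~\ref{ass} is the second transversality
assumption of that paper, imposed on a different matrix. The duality gap as a
Lyapunov function goes back to Brown \cite{Brown}; see also
\cite{Hofbauer,Harris}. Constructing \emph{a} solution by aiming at an
equilibrium of the game restricted to the current best responses is an idea of
Hofbauer \cite{Hofbauer}; see also \cite[footnote 14]{VZ}. That generic matrix
games have one equilibrium is classical \cite{BKS}. What we add is the
averaging argument, which shows that \emph{every} solution is of Hofbauer's
form.

\subsection{Relationship with non-smooth Hamiltonian dynamics}
Conservation of a convex Hamiltonian is well known \cite{Clarke}, and so is the
compactness argument that derives continuity from uniqueness \cite{AC}. We
include both proofs. Chaidez and Hutchings \cite{CH} show that on a convex
polytope in $\R^4$ without Lagrangian $2$-faces, each face has just one
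admissible direction of motion. Lemma~\ref{lem:unique} plays this role for the
polytopes considered here, in every dimension.

\subsection{Organization}
Sections~\ref{sec:H} and~\ref{sec:X} describe $H$ and $X_H$.
Section~\ref{sec:games} defines $V$ and $W$. The flow is constructed in
Section~\ref{sec:flow} and its return maps are treated in
Section~\ref{sec:return}. Section~\ref{sec:proof} collects the results. No
result of \cite{vS} is used.

\subsection{Notation and standard facts}
Let $T=\{v\in\R^n:\ii'v=0\}$, and let $Q$ be the $n\times(n-1)$ matrix with
columns $e_i-e_n$, $i<n$. Thus $Q$ has image $T$ and $Q'$ has kernel $\R\ii$.
We extend $H$ and $\BR$, by the same formulas, to the affine hull $E$ of
$\Sigma\times\Sigma$. The letters $I,J$ denote non-empty subsets of
$\{1,\dots,n\}$. We write $\Sigma_I$ for the set of probability vectors
supported in $I$, and $B_{IJ}$ for the submatrix of $B$ with rows $I$ and
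columns $J$.

A \emph{solution} of an inclusion is a locally absolutely continuous curve that
satisfies it almost everywhere. A \emph{polyhedron} is a set given by finitely
many linear inequalities, weak or strict. The class of finite unions of
polyhedra is closed under intersections, complements and linear images. (For
images, eliminate one variable at a time by comparing its lower and upper
bounds.) We also use the Arzel\`a--Ascoli theorem, and von Neumann's minimax
theorem \cite{vN}: for each real matrix $C$ there are probability vectors $x,y$
with $\max_i(Cy)_i=\min_j(x'C)_j$.

\section{$H$ and its level sets}\label{sec:H}
Fix $M\in LI^n$ and note that $\lambda=\bp'M\bq=\mu$. If $v\in T$ and
$Mv\in\R\ii$, then $v=0$, since otherwise $\bq+\epsilon v$ would be a second
choice for $\bq$. This says that $Q'MQ$ is invertible. Whenever $Q'MQ$ is
invertible, the equations $Q'Mq=Q'M'p=0$ have a unique solution in $E$, which
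is continuous in $M$. Hence $LI^n$ is open.

\begin{lemma}[Level sets]\label{lem:sphere}
$H$ is positive outside $\bz$ and positively homogeneous of degree one in
$z-\bz$. For $\rho>0$ the set $H^{-1}(\rho)$ bounds a convex polytope with
$\bz$ in its interior. For small $\rho$ this polytope lies in
$\Sigma\times\Sigma$.
\end{lemma}
\begin{proof}
For $u,v\in T$ we have
$$H(\bp+u,\bq+v)=\max_i\,(Mv)_i-\min_j\,(u'M)_j,$$
which is a maximum of finitely many linear functions. If $v\ne0$, then $Mv\ne0$
and $\bp'Mv=0$, so $Mv$ has a positive component. Likewise $u'M$ has a negative
component if $u\ne0$. Thus $H>0$ outside $\bz$. By homogeneity the polyhedron
$\{H\le\rho\}$ is bounded, has boundary $H^{-1}(\rho)$, and shrinks to $\bz$ as
$\rho\to0$.
\end{proof}

Let $I(z)$ and $J(z)$ be the sets of indices that attain the maximum and the
minimum in (\ref{eq:H}), so that $\BR(z)=\Sigma_{I(z)}\times\Sigma_{J(z)}$. A
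\emph{cell} is the set of $z$ with prescribed $I(z)=I$ and $J(z)=J$. The
components of $Q'Mq$ and $Q'M'p$, which are the differences $(Mq)_i-(Mq)_n$ and
$(p'M)_j-(p'M)_n$, are affine coordinates on $E$. So each pair $I,J$ gives a
non-empty cell, and this is a polyhedron of codimension $|I|+|J|-2$. Since
strict inequalities persist, each $z$ has an open neighbourhood $U_z$ on which
$I(\cdot)\subset I(z)$ and $J(\cdot)\subset J(z)$.

For $\sigma=(x,y)\in\Sigma\times\Sigma$, consider the affine function
$h_\sigma(p,q)=x'Mq-p'My$. It vanishes at $\bz$, and
\begin{equation}\label{eq:support}
h_\sigma(z)\le H(z),\quad\text{with equality if and only if }\sigma\in\BR(z).
\end{equation}

\section{The Hamiltonian vector field}\label{sec:X}
On $T\times T$ we have $\omega((b,c),(u,v))=b'Av-u'Ac$. This form is symplectic
exactly when $Q'AQ$ is invertible, which we now assume. Put
$$G=Q(Q'AQ)^{-1}Q',\qquad B=MGM,\qquad X(x,y)=(G'M'x,\;GMy)\in T\times T .$$
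Since $GAv=v$ and $u'AG=u'$ for $u,v\in T$,
\begin{equation}\label{eq:ham}
\omega(X(\sigma),(u,v))=x'Mv-u'My=dh_\sigma(u,v).
\end{equation}
So $X(\sigma)$ is the constant Hamiltonian vector field of $h_\sigma$. The
set-valued differential of $H$ at $z$ is the convex hull of the differentials
of the affine pieces that meet there, namely $\{dh_\sigma:\sigma\in\BR(z)\}$.
Hence
\begin{equation}\label{eq:XH}
X_H(z)=X(\BR(z)).
\end{equation}
This is the vector field of \cite[Section 3]{vS}, where $G$ appears as $A^{-1}$
followed by the projection onto $T$ along $A^{-1}\ii$.

The map $X$ is linear. It is injective on $\Sigma\times\Sigma$, by
(\ref{eq:ham}) and the invertibility of $Q'MQ$. So $X_H$ is constant on each
cell, its values are compact and convex, and they are single points exactly on
the cells of full dimension. All solutions share one Lipschitz constant.

\begin{lemma}[Energy and mean velocity]\label{lem:basic}
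Let $\gamma$ be a solution of (\ref{eq:incl}) and let $z\in E$.
\begin{enumerate}
\item $H$ is constant along $\gamma$.
\item If $\gamma$ stays in $U_z$ between the times $s\ne t$, then
$\dfrac{\gamma(t)-\gamma(s)}{t-s}\in X_H(z)$.
\item If $z\ne\bz$, then $0\notin X_H(z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The function $H\circ\gamma$ is Lipschitz. At almost every $t$ it is
differentiable and $\dot\gamma(t)=X(\sigma)$ with $\sigma\in\BR(\gamma(t))$.
Fix such $t$ and $\sigma$. By (\ref{eq:support}), $(H-h_\sigma)\circ\gamma$ has
a minimum at $t$. Therefore
$$\frac{d}{dt}H(\gamma(t))=dh_\sigma(X(\sigma))=\omega(X(\sigma),X(\sigma))=0 .$$
(2) In $U_z$ the velocity lies in the compact convex set $X_H(z)$, and so does
its mean.

\noindent(3) For $\sigma\in\BR(z)$ we have
$\omega(X(\sigma),z-\bz)=h_\sigma(z)=H(z)>0$.
\end{proof}

\section{Subgames and a transversality assumption}\label{sec:games}
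For $(x,y)\in\Sigma_I\times\Sigma_J$ define the duality gap
$$g_{IJ}(x,y)=\max_{i\in I}\,(By)_i-\min_{j\in J}\,(x'B)_j .$$
We call $(x,y)$ an \emph{equilibrium of the subgame} $B_{IJ}$ if
$g_{IJ}(x,y)=0$. The number $x'By$ lies between the minimum and the maximum. So
the gap vanishes exactly when $x$ is supported on indices that attain the
maximum and $y$ on indices that attain the minimum.

\begin{assumption}[Transversality]\label{ass}
$Q'AQ$ is invertible, and whenever $|I|=|J|+1$ the square matrices
$\big(B_{IJ}\ \ \ii\big)$ and $\big((B')_{IJ}\ \ \ii\big)$, formed by appending
a column of ones, are invertible.
\end{assumption}

Let $V$ be the set of $(M,A)\in LI^n\times L^n$ that satisfy this assumption,
and let $W=\{M:(M,M)\in V\}$.

\begin{lemma}[Genericity]\label{lem:generic}
$V$ and $W$ are open, dense and of full measure in $LI^n\times L^n$ and $LI^n$
respectively.
\end{lemma}
\begin{proof}
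The entries of $\det(Q'AQ)\,B$ are polynomials in $(M,A)$. So, after
multiplying all the determinants together and clearing denominators, the
assumption takes the form $P(M,A)\ne0$ for one polynomial $P$. The zero set of
a non-zero polynomial is closed and null. Both claims therefore follow once we
find one $M\in W$.

Take $A=M\in LI^n$. Then $GM$ is the identity on $T$ and $GM\bq=\mu G\ii=0$.
Similarly $G'M'$ is the identity on $T$ and annihilates $\bp$. Hence
\begin{equation}\label{eq:diag}
X(\sigma)=\sigma-\bz\ \text{ for }\sigma\in\Sigma\times\Sigma,
\qquad B=M-\lambda\ii\,\ii' .
\end{equation}
By column operations, the determinants in Assumption~\ref{ass} are now
$\det(M_{IJ}\ \ \ii)$ and $\det((M')_{IJ}\ \ \ii)$. Each is a non-zero
polynomial in $M$, as one sees by taking the submatrix to be an identity matrix
with a zero row below it. Their product cannot vanish on all of $LI^n$, which
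is open and contains the identity matrix.
\end{proof}

\begin{lemma}[One equilibrium]\label{lem:unique}
If $(M,A)\in V$, then each subgame $B_{IJ}$ has exactly one equilibrium.
\end{lemma}
\begin{proof}
Existence is the minimax theorem. For uniqueness we use Assumption~\ref{ass} in
the following form.
\begin{itemize}
\item[$(*)$] If $v\in\R^n\setminus\{0\}$ has at most $k$ non-zero components,
then no $k+1$ components of $Bv$ are equal, and the same holds for $v'B$.
\end{itemize}
Let $(x,y)$ and $(\tilde x,\tilde y)$ be equilibria. Then
$$x'By\le x'B\tilde y\le\tilde x'B\tilde y\le\tilde x'By\le x'By,$$
so equality holds throughout, and $(x,\tilde y)$ and $(\tilde x,y)$ are
equilibria too. Let $I_0$ be the union of the supports of $x$ and $\tilde x$,
and $J_0$ that of $y$ and $\tilde y$. Then $By$ and $B\tilde y$ are constant on
$I_0$, and $x'B$ is constant on $J_0$. Applying $(*)$ to $x$ gives
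$|J_0|\le|I_0|$.

If $y\ne\tilde y$, these two probability vectors are linearly independent, so
some non-zero linear combination of them vanishes at an index in $J_0$.
Applying $(*)$ to this combination gives $|I_0|\le|J_0|-1$, a contradiction.
Thus $y=\tilde y$, and by symmetry $x=\tilde x$.
\end{proof}

\section{Uniqueness and continuity of the flow}\label{sec:flow}
From now on $(M,A)\in V$. Let $\sigma(z)$ be the equilibrium of the subgame
$B_{I(z)J(z)}$ and put $w(z)=X(\sigma(z))$. This vector depends only on the
cell that contains $z$.

\begin{prop}[Solutions start along a straight line]\label{prop:line}
The curve $t\mapsto z+tw(z)$ is a solution of (\ref{eq:incl}) for small
$t\ge0$. Every solution $\gamma$ with $\gamma(0)=z$ agrees with it for small
$t\ge0$.
\end{prop}
\begin{proof}
Write $I=I(z)$ and $J=J(z)$. Suppose that $(x,y)\in\Sigma_I\times\Sigma_J$ and
$t>0$ are such that $z_t=z+tX(x,y)$ lies in $U_z$. In passing from $z$ to
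$z_t$, the vector $Mq$ increases by $tBy$ and $p'M$ increases by $tx'B$. Only
indices in $I$ and $J$ compete in $U_z$, and these are tied at $z$. So $I(z_t)$
is the set of $i\in I$ that maximize $(By)_i$, the set $J(z_t)$ consists of the
$j\in J$ that minimize $(x'B)_j$, and
\begin{equation}\label{eq:key}
H(z_t)=H(z)+t\,g_{IJ}(x,y).
\end{equation}

If $(x,y)=\sigma(z)$, this description of $I(z_t)$ and $J(z_t)$ shows that
$(x,y)\in\BR(z_t)$. Thus $w(z)\in X_H(z_t)$ for small $t>0$, which is the first
claim.

Now let $\gamma$ be any solution with $\gamma(0)=z$, and let $t>0$ be so small
that $\gamma([0,t])\subset U_z$. By Lemma~\ref{lem:basic}(2),
$\gamma(t)=z+tX(x,y)$ for some $(x,y)\in\Sigma_I\times\Sigma_J$, which might
depend on $t$. Since $H(\gamma(t))=H(z)$, equation (\ref{eq:key}) gives
$g_{IJ}(x,y)=0$. By Lemma~\ref{lem:unique}, $(x,y)=\sigma(z)$.
\end{proof}

\begin{theorem}\label{thm:flow}
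For each $z\in E$ there is exactly one solution $t\mapsto\phi_t(z)$, $t\in\R$,
of (\ref{eq:incl}) with $\phi_0(z)=z$. Its right derivative is $w(\phi_t(z))$,
and it has finitely many corners in each bounded time interval. The maps
$\phi_t$ form a continuous flow.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:line}, two solutions that agree up to some time agree
a little longer. So the forward solutions from $z$ fit together into a single
maximal one. If it ended at a finite time, it would have a limit there, being
Lipschitz, and the proposition would extend it. Reversing time amounts to
replacing $A$ by $-A$. This replaces $B$ by $-B$ and preserves
Assumption~\ref{ass}. So the solution exists and is unique for all $t\in\R$,
and consequently $\phi_{s+t}=\phi_s\circ\phi_t$.

The proposition, applied in both directions of time, also shows that the
velocity is constant just after and just before any given time. Hence corners
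cannot accumulate.

For continuity, let $z_k\to z$ and $\gamma_k(t)=\phi_t(z_k)$. We show that
$\gamma_k(t)\to\phi_t(z)$ locally uniformly in $t$. By Arzel\`a--Ascoli and
uniqueness, it suffices to check that each locally uniform limit $\gamma$ of a
subsequence is a solution. Such a limit is Lipschitz. Let $t$ be a time at
which it is differentiable. For $s$ near $t$ and large $k$ in the subsequence,
$\gamma_k$ stays in $U_{\gamma(t)}$ between $s$ and $t$. So
$$\frac{\gamma_k(t)-\gamma_k(s)}{t-s}\in X_H(\gamma(t))$$
by Lemma~\ref{lem:basic}(2). Letting $k\to\infty$ and then $s\to t$ gives
$\dot\gamma(t)\in X_H(\gamma(t))$.
\end{proof}

\section{First return maps}\label{sec:return}
Let $Z_0,Z_1\subset E$ be finite unions of polyhedra, for instance hyperplanes
or their intersections with $H^{-1}(\rho)$. Let $D$ be the set of $z\in Z_0$
for which $\tau(z)=\min\{t>0:\phi_t(z)\in Z_1\}$ exists, and put
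$R(z)=\phi_{\tau(z)}(z)$. By Theorem~\ref{thm:flow}, $D=\bigcup_{k\ge1}D_k$,
where $D_k$ consists of the points whose orbit reaches $R(z)$ in at most $k$
straight segments.

\begin{prop}\label{prop:return}
Each $D_k$ is a finite union of polyhedra on each of which $\tau$ and $R$ are
affine.
\end{prop}
\begin{proof}
Let $S$ be the finite set of equilibria of subgames. Every straight segment of
an orbit has velocity $X(\sigma)$ with $\sigma\in S$. The set
$F_\sigma=\{z:\sigma\in\BR(z)\}$ is a closed polyhedron, given by
$h_\sigma\ge h_{(e_i,e_j)}$ for all $i,j$. Since $X$ is injective, a segment
with velocity $X(\sigma)$ is a solution if and only if both its endpoints lie
in $F_\sigma$. So the pieces of orbit with $m$ segments are described by a word
$(\sigma_1,\dots,\sigma_m)\in S^m$ and the linear conditions
$$s_r>0,\qquad z_r=z_{r-1}+s_rX(\sigma_r),\qquad
z_{r-1},z_r\in F_{\sigma_r}\qquad(1\le r\le m).$$
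Let $\Gamma_k$ be the set of all resulting triples $(z_0,s_1+\dots+s_m,z_m)$
with $m\le k$. It is a finite union of polyhedra.

The graph of $(\tau,R)$ over $D_k$ consists of those $(z,t,\zeta)\in\Gamma_k$
with $z\in Z_0$ and $\zeta\in Z_1$ for which no $(z,s,\eta)\in\Gamma_k$ has
$s<t$ and $\eta\in Z_1$. So this graph is also a finite union of polyhedra.
Each of them is the graph of a restriction of $(\tau,R)$, and a map whose graph
is convex is affine.
\end{proof}

One should not expect finitely many pieces for all of $D$:
\cite[Section 7]{vS} describes a continuous return map with infinite entropy.

\section{Proofs of the Main Theorem and the Second Main Theorem}\label{sec:proof}
\begin{proof}[Proof of the Main Theorem]
The set $V$ has the required size by Lemma~\ref{lem:generic}. Part 1 is
Lemma~\ref{lem:sphere}. Parts 2 and 3 follow from (\ref{eq:XH}) and the remarks
after it. Part 4 is Theorem~\ref{thm:flow}, together with
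Lemma~\ref{lem:basic}, which shows that level sets are invariant and that only
$\bz$ is stationary. Part 5 is Proposition~\ref{prop:return}.
\end{proof}

\begin{proof}[Proof of the Second Main Theorem]
Take $M\in W$ and $A=M$. For $z\in\Sigma\times\Sigma$ we have $h_z(z)=0$. So by
(\ref{eq:support}) the Nash equilibria are the zeros of $H$, and part 1 follows
from Lemma~\ref{lem:sphere}.

Now place the origin of $E$ at $\bz$. Then $X_H=\BR$ by (\ref{eq:diag}), and
$\BR(cz)=\BR(z)$ for $c>0$. Hence $z(t)$ solves (\ref{eq:br}) if and only if
$e^tz(t)$, as a function of $s=e^t-1$, solves (\ref{eq:incl}). The unique
solution is therefore
$$z(t)=e^{-t}\phi_{e^t-1}(z(0)).$$
For $t\ge0$ it is a convex combination of $z(0)$ and a mean of best responses,
so it stays in $\Sigma\times\Sigma$. This proves part 2.

By Lemma~\ref{lem:sphere}, $\pi(z)=\rho z/H(z)$ is defined and continuous for
$z\ne0$. Uniqueness gives $\phi_{cs}(cz)=c\,\phi_s(z)$ for $c>0$. With
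$c=\rho/H(z(0))$ we obtain
$$\pi(z(t))=c\,\phi_{e^t-1}(z(0))=\phi_{c(e^t-1)}\big(\pi(z(0))\big),$$
which is part 3.
\end{proof}

\section{Conclusion}
The proof also identifies the exact obstruction to uniqueness. Let $M\in LI^n$
and let $\omega$ be symplectic. The first half of Proposition~\ref{prop:line}
applies to every equilibrium of $B_{I(z)J(z)}$, different equilibria give
different velocities, and every pair $I,J$ occurs at some $z$. So forward
solutions are unique from every point \emph{if and only if} every subgame of
$B$ has exactly one equilibrium. The same holds for backward solutions and
$-B$.

Our proof of continuity uses compactness and gives no modulus. This leaves the
following question.

\begin{question}
For $(M,A)\in V$, is the time-one map $\phi_1$ H\"older continuous on each
level set of $H$?
\end{question}

\end{document}
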